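\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{prb}[thm]{Problem}

\def\schluss{\hfill\ensuremath{\diamond}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
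\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\pH}{{}^{\mathrm p}\mathcal{H}}
\newcommand{\pD}{{}^{\mathrm p}\!D}
\newcommand{\ptau}{{}^{\mathrm p}\tau}
\newcommand{\cs}{\mathrm{c.s.}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}
\title{On the topological invariance of Lyubeznik numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lyubeznik numbers of an arbitrary complex algebraic
singularity are determined by its homeomorphism type, even after
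multiplication by a Euclidean space, and that they do not increase
under quotients by finite groups of homeomorphisms. We show further
that the topological space underlying a variety determines the
lattices of $\calD$-submodules of its local cohomology modules, and
with them their lengths and associated subvarieties.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\begin{ntn}
A \emph{variety} is a reduced separated scheme of finite type over
$\CC$; its components may have different dimensions. We reserve
\[
\iota\colon Y\hookrightarrow X,\qquad \iota'\colon Y'\hookrightarrow X'
\]
for closed embeddings of varieties into smooth connected varieties of
dimensions $n$ and $n'$. Homeomorphisms and neighborhoods refer to
the Euclidean topology. Complex spaces are reduced, Hausdorff, second
countable and of finite dimension, and $\dim$ is their complex
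dimension.

For a locally compact space $T$ we write $D^b(T)$ for the bounded
derived category of all sheaves of $\CC$-vector spaces, $\omega_T$
for the topological dualizing complex, and $\DD$ for Verdier duality.
The functors $f_*,f_!,f^!$ are derived, supports are closed, and
$i_t$ is the inclusion of the point $t$.\schluss
\end{ntn}

Since the work of Ogus \cite{Ogus} it has been understood that
vanishing of local cohomology in characteristic zero is governed by
topology. The largest $j$ with $\calH^j_Y(\calO_X)\neq0$ can be read
off from the rational cohomology of the links of $Y$; see
\cite{RSW-lcd} for the relation with the rectified homological depth
of \cite{HammLe}. This article is concerned with the modules that do
not vanish. We ask how much of their structure is fixed by the
topological space $Y$.

\bigskip

The best known measurements of these modules are due to Lyubeznik
\cite{Lyubeznik}.

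\begin{dfn}
Let $y\in Y$ be a closed point, $(R,\frakm)=\calO_{X,y}$, and
$I\subseteq R$ the ideal of $Y$. The \emph{Lyubeznik numbers} of $Y$
at $y$ are
\[
\lambda_{p,q}(Y,y):=\dim_\CC\Hom_R\bigl(R/\frakm,H^p_\frakm(H^{n-q}_I(R))\bigr).
\]
They depend only on the ring $\calO_{Y,y}$.\schluss
\end{dfn}

Their topological nature has been established in several cases. For an
isolated singularity, Lyubeznik identified the numbers $\lambda_{0,q}$
with $q<\dim Y$ as local Betti numbers. Garc\'ia L\'opez and Sabbah
\cite{GS} then computed the whole table from the cohomology of the
link, and Blickle \cite{Blickle} treated singularities that are
isolated in a cohomological sense. The tables of surfaces
\cite{Walther} and the highest Lyubeznik number \cite{Zhang} record
connectedness properties. There are combinatorial counterparts as
well: the Lyubeznik numbers of the face ring of a simplicial complex
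\cite{AY} or of a simplicial poset \cite{SY} depend only on the
characteristic and on the space being triangulated. A survey of the
earlier results is \cite{NWZ}.

For arbitrary singularities the Riemann--Hilbert correspondence
expresses $\lambda_{p,q}$ through the perverse cohomology of
$\omega_Y$, see \cite{GS,RSW,BBLSZ}. The complex $\omega_Y$ is a
topological object, but perverse truncation is defined on a category
that depends on the complex structure. Homeomorphisms do not preserve
this category. They need not even preserve singular loci: by Brieskorn
\cite{Brieskorn}, the hypersurface $x_1^3+x_2^2+x_3^2+x_4^2=0$ is a
topological manifold. Nor can one hope for a formula in terms of the
cohomology of the link, since Example \ref{exa-links} exhibits two
threefolds with homotopy equivalent links and different Lyubeznik
numbers. To our knowledge, the topological invariance of
$\lambda_{p,q}$ has remained open in general. We prove it in the
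following form.

\begin{thm}\label{thm-lambda}
Let $y\in Y$ and $y'\in Y'$ be closed points.
\begin{enumerate}
\item If for some $k\geq0$ the germs $(Y\times\RR^k,(y,0))$ and
$(Y'\times\RR^k,(y',0))$ are homeomorphic, then
$\lambda_{p,q}(Y,y)=\lambda_{p,q}(Y',y')$ for all $p,q$.
\item Let a finite group $G$ act by homeomorphisms on an open
neighborhood $V$ of $y$, fixing $y$. If the germ of $V/G$ at the image
of $y$ is homeomorphic to $(Y',y')$, then
$\lambda_{p,q}(Y',y')\le\lambda_{p,q}(Y,y)$ for all $p,q$.
\end{enumerate}
\end{thm}

The homeomorphisms are not assumed to be subanalytic, to respect a
stratification, or to extend to the ambient spaces. The same applies
to our second result, which is about the modules themselves.

\begin{thm}\label{thm-modules}
Let $h\colon Y\to Y'$ be a homeomorphism, fix $q$, and put
\[
\calM=\calH^{n-q}_Y(\calO_X),\qquad
\calM'=\calH^{n'-q}_{Y'}(\calO_{X'}).
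\]
There is an isomorphism $\calN\mapsto\calN'$ from the lattice of
coherent $\calD_X$-submodules of $\calM$ to the lattice of coherent
$\calD_{X'}$-submodules of $\calM'$ such that
\[
h(\Supp(\calN_1/\calN_2))=\Supp(\calN_1'/\calN_2')
\qquad\text{whenever }\calN_2\subseteq\calN_1.
\]
In particular, $\calM$ and $\calM'$ have the same length. Moreover,
$h$ maps the associated subvarieties of the $\calO_X$-module $\calM$
bijectively to those of the $\calO_{X'}$-module $\calM'$.
\end{thm}

The closest precedent for the method is the topological invariance of
intersection homology, proved by Goresky and MacPherson \cite{GM}.
From them we take the idea of working with dimensions of supports.
We do not construct an intrinsic stratification. Instead we show that
the orthogonality axiom of the perverse $t$-structure of \cite{BBD}
remains valid when the two complexes are constructible for unrelated
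complex structures.

This is done in the next section, where we deduce Theorem
\ref{thm-lambda} and the analogous statement for the de Rham
invariants of Switala and Bridgland. In the third section we study
sheaves that are perverse for two complex structures at once, and
prove Theorem \ref{thm-modules}.

\medskip

\noindent{\bf Some known facts.}
We list the standard results on which the proofs rest.

\begin{rmk}\label{rmk-facts}
\begin{asparaenum}
\item\label{it-verdier} (\cite[\S\S2.6, 3.1, 3.3]{KS})\quad
Let $f\colon S\to T$ be a continuous map of locally compact Hausdorff
spaces of finite cohomological dimension. For all $A,B\in D^b(T)$,
\begin{gather}\label{eqn-verdier}
\Hom(A,\DD B)\simeq\HH^0_c(T,A\otimes B)^\vee.
\end{gather}
One has $\DD f_!\simeq f_*\DD$ and $\DD f^{-1}\simeq f^!\DD$, and the
projection formula holds for $f_!$. None of this requires
constructibility. If $S$ is open in $T\times\RR^k$ and $f$ is the
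projection, then $f^!\simeq f^{-1}[k]$.

\item\label{it-dim}
If $Z$ is a complex space and $S$ is open in $Z\times\RR^k$, then
$H^m_c(S,\calG)=0$ for every sheaf $\calG$ and all $m>2\dim Z+k$. For
smooth $Z$ this is \cite[Prop.~3.2.2]{KS}. The general case follows by
induction, using the long exact sequence for the singular locus.

\item\label{it-cs} (\cite[Ch.~VIII]{KS})\quad
For a complex space $Z$, let $D^b_\cs(Z)\subseteq D^b(Z)$ be the full
triangulated subcategory of analytically constructible complexes.
Constructibility is a local condition. It is preserved by $\otimes$,
$R\sHom$, $\DD$ and passage to cohomology sheaves, and $\DD^2\simeq
\mathrm{id}$ on $D^b_\cs(Z)$. The support of a constructible complex
is analytic. If $j$ is the inclusion of the complement of a closed
analytic set and $\calL$ is a local system of finite rank on this
complement, then $j_!\calL$ is constructible.

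\item\label{it-perv} (\cite{BBD}, \cite[\S10.3]{KS})\quad
The perverse $t$-structure on $D^b_\cs(Z)$ is given by
\begin{align*}
A\in\pD^{\le m}(Z)&\iff \dim\Supp\calH^{-i}A\le i+m\text{ for all }i,\\
B\in\pD^{\geq m}(Z)&\iff \DD B\in\pD^{\le-m}(Z),
\end{align*}
where $\dim\emptyset=-\infty$. We denote its heart by $\Perv(Z)$, its
truncations by $\ptau$, and its cohomology functors by $\pH^m$. A
perverse sheaf with support of dimension $d$ has no cohomology sheaves
in degrees below $-d$. Every perverse sheaf has finite length on a
suitable neighborhood of any given point, as one sees from the
additivity and effectivity of characteristic cycles.

\item\label{it-RH} (\cite[Ch.~7, 8]{HTT})\quad
Normalize the de Rham functor by $\DR(\calO_X)=\CC_X[n]$. It takes
$R\Gamma_Y(\calO_X)$ to $\iota_*\omega_Y[-n]$. Hence
\[
\DR\bigl(\calH^{n-q}_Y(\calO_X)\bigr)\simeq\iota_*P_q(Y),
\qquad\text{where}\qquad P_q(Y):=\pH^{-q}\omega_Y.
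\]
It identifies coherent $\calD_X$-submodules on the left with
algebraically constructible perverse subobjects of $P_q(Y)$, and it
preserves the supports of subquotients. Since it also takes
$R\Gamma_{\{y\}}$ to $(i_y)_*i_y^!$, one obtains the formula
\begin{gather}\label{eqn-lambda}
\lambda_{p,q}(Y,y)=\dim_\CC H^p\bigl(i_y^!P_q(Y)\bigr);
\end{gather}
compare \cite{GS,RSW,BBLSZ}.\schluss
\end{asparaenum}
\end{rmk}

\section{Lyubeznik numbers}

Throughout this section, $T$ is a locally compact Hausdorff space of
finite cohomological dimension and $k\geq0$ is a fixed integer.

\subsection{Orthogonality}

The following notion covers both situations of Theorem
\ref{thm-lambda}.

\begin{dfn}
A \emph{$k$-source} on $T$ is a diagram
\[
Z\xleftarrow{\ \pi\ }S\xrightarrow{\ f\ }T
\]
in which $Z$ is a complex space, $S$ is open in $Z\times\RR^k$, $\pi$
is the projection, and $f$ is a proper continuous map with finite
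fibers. We refer to a $k$-source by its functor
\[
\Phi:=f_*\pi^{-1}\colon D^b_\cs(Z)\to D^b(T).
\]
As $f$ is proper with finite fibers, $\Phi$ commutes with taking
ordinary cohomology sheaves.\schluss
\end{dfn}

\begin{lem}\label{lem-source}
Let $\Phi$ be a $k$-source on $T$.
\begin{enumerate}
\item For $B\in D^b_\cs(Z)$ one has
$\Phi B\simeq\DD\bigl(\Phi(\DD B)[k]\bigr)$.
\item If $\calF$ is a constructible sheaf on $Z$ and $\calG$ is any
sheaf on $T$, then
\[
H^m_c(T,\Phi\calF\otimes\calG)=0\qquad\text{for }m>2\dim\Supp\calF+k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $f_*=f_!$, Remark \ref{rmk-facts}(\ref{it-verdier}) and
biduality give
\[
\DD\bigl(f_!\pi^{-1}(\DD B)[k]\bigr)\simeq f_*\pi^!(\DD\DD B)[-k]
\simeq f_*\pi^{-1}B.
\]
By the projection formula, the group in (2) is
$H^m_c(S,\pi^{-1}\calF\otimes f^{-1}\calG)$. The coefficient sheaf is
supported on $\pi^{-1}(\Supp\calF)$, which is closed in $S$ and open in
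$\Supp\calF\times\RR^k$. So Remark \ref{rmk-facts}(\ref{it-dim})
applies.
\end{proof}

\begin{prop}\label{prop-orth}
Let $\Phi_1,\Phi_2$ be $k$-sources on $T$, coming from complex spaces
$Z_1,Z_2$. If $A\in\pD^{\le m}(Z_1)$ and $B\in\pD^{\geq m+1}(Z_2)$,
then
\[
\Hom_{D^b(T)}(\Phi_1A,\Phi_2B)=0.
\]
\end{prop}

\begin{proof}
After a shift, $m=0$. Put $\calF_i=\calH^{-i}A$ and
$\calG_j=\calH^{-j}\DD B$. The hypotheses say that
\[
\dim\Supp\calF_i\le i,\qquad \dim\Supp\calG_j\le j-1.
\]
By Lemma \ref{lem-source}(1) and \eqref{eqn-verdier}, the space in
question is dual to
\[
\HH^k_c\bigl(T,\Phi_1A\otimes\Phi_2\DD B\bigr).
\]
The complex $\Phi_1A\otimes\Phi_2\DD B$ is a finite iterated extension
of the complexes $(\Phi_1\calF_i\otimes\Phi_2\calG_j)[i+j]$. It is
therefore enough to show that
\begin{gather}\label{eqn-pieces}
H^{k+i+j}_c(T,\Phi_1\calF_i\otimes\Phi_2\calG_j)=0
\qquad\text{for all }i,j.
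\end{gather}
We can apply Lemma \ref{lem-source}(2) to either tensor factor. Thus
the compactly supported cohomology of this sheaf vanishes in all
degrees greater than
\[
k+\min(2i,2j-2)\le k+i+j-1,
\]
which proves \eqref{eqn-pieces}.
\end{proof}

Note that the supports of the two factors in \eqref{eqn-pieces} may
meet in a wild closed set. The argument needs no information on their
relative position.

\subsection{Comparison of perverse truncations}

\begin{thm}\label{thm-trunc}
Let $\Phi_1,\Phi_2$ be $k$-sources on $T$, let
$K_s\in D^b_\cs(Z_s)$ for $s=1,2$, and let
$\varphi\colon\Phi_1K_1\to\Phi_2K_2$ be a morphism in $D^b(T)$. For
each $m\in\ZZ$, $\varphi$ induces morphisms
\[
\varphi_{\le m}\colon\Phi_1\ptau_{\le m}K_1\to\Phi_2\ptau_{\le m}K_2,
\qquad
\varphi^m\colon\Phi_1\pH^mK_1\to\Phi_2\pH^mK_2.
\]
Their formation preserves identities and compositions, also when
several sources are involved. In particular, if $\varphi$ is an
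isomorphism or has a left inverse, then the same holds for every
$\varphi^m$.
\end{thm}

\begin{proof}
Consider the diagram
\[
\xymatrix{
\Phi_1\ptau_{\le m}K_1\ar[r]\ar@{-->}[d]_{\varphi_{\le m}}&
\Phi_1K_1\ar[r]\ar[d]^{\varphi}&
\Phi_1\ptau_{>m}K_1\ar[r]^-{+1}\ar@{-->}[d]^{\varphi_{>m}}&\\
\Phi_2\ptau_{\le m}K_2\ar[r]&\Phi_2K_2\ar[r]&
\Phi_2\ptau_{>m}K_2\ar[r]^-{+1}&
}
\]
whose rows are distinguished triangles. Proposition \ref{prop-orth}
shows that
\[
\Hom\bigl(\Phi_1\ptau_{\le m}K_1,(\Phi_2\ptau_{>m}K_2)[e]\bigr)=0
\qquad\text{for }e=0,-1.
\]
By \cite[Prop.~1.1.9]{BBD}, the vanishing for $e=0$ yields dashed
arrows that form a morphism of triangles, and the vanishing for $e=-1$
shows that each is determined by the commutativity of its square with
$\varphi$. This uniqueness gives compatibility with identities and
compositions. Now apply the same construction to $\varphi_{\le m}$
with the index $m-1$, and put
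$\varphi^m:=(\varphi_{\le m})_{>m-1}[m]$.
\end{proof}

\begin{cor}\label{cor-Pq}
A homeomorphism $h\colon Y\to Y'$ induces isomorphisms
$h_*P_q(Y)\simeq P_q(Y')$ for all $q$.
\end{cor}

\begin{proof}
Use the $0$-sources $h_*$ and $\mathrm{id}$ on $T=Y'$, and the
isomorphism $h_*\omega_Y\simeq\omega_{Y'}$.
\end{proof}

\subsection{Invariance}

We can now give the

\begin{proof}[Proof of Theorem \ref{thm-lambda}]
(1) By means of the given homeomorphism we regard one pointed space
$(T,t)$ as an open neighborhood both of $(y,0)$ in $Y\times\RR^k$ and
of $(y',0)$ in $Y'\times\RR^k$. The projections $\pi\colon T\to Y$ and
$\pi'\colon T\to Y'$ define two $k$-sources, and
\[
\pi^{-1}\omega_Y\simeq\omega_T[-k]\simeq{\pi'}^{-1}\omega_{Y'}.
\]
Theorem \ref{thm-trunc} yields
$\pi^{-1}P_q(Y)\simeq{\pi'}^{-1}P_q(Y')$. Therefore
\[
i_y^!P_q(Y)\simeq i_t^!\pi^{-1}P_q(Y)[k]
\simeq i_t^!{\pi'}^{-1}P_q(Y')[k]\simeq i_{y'}^!P_q(Y'),
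\]
and \eqref{eqn-lambda} gives the claim.

(2) Shrinking $V$ to a smaller $G$-stable neighborhood, we identify
$V/G$ with an open neighborhood $T$ of $y'$ in $Y'$. The quotient map
$f\colon V\to T$ is proper with finite fibers, so $f_*$ and the
identity are $0$-sources on $T$. The sheaf $\CC_T$ consists of the
$G$-invariants in $f_*\CC_V$, and averaging over $G$ makes it a direct
summand. Dually, $\omega_T$ is a direct summand of $f_*\omega_V$. By
Theorem \ref{thm-trunc}, $P_q(Y')|_T$ is a direct summand of
$f_*(P_q(Y)|_V)$. As $f^{-1}(y')=\{y\}$, base change gives
$i_{y'}^!f_*\simeq i_y^!$. Hence $i_{y'}^!P_q(Y')$ is a direct summand
of $i_y^!P_q(Y)$, and we conclude by \eqref{eqn-lambda}.
\end{proof}

If $Y$ is cut out of affine $n$-space by an ideal $I$ of the
polynomial ring $R_n$, its \emph{\v Cech--de Rham numbers} are
\[
\rho_{p,q}(Y):=\dim_\CC H^{n-p}_\dR(H^{n-q}_I(R_n)).
\]
They are independent of the embedding by work of Bridgland
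\cite{Bridgland}, which follows that of Switala \cite{Switala} in the
complete local case.

\begin{cor}
Homeomorphic affine varieties have the same \v Cech--de Rham numbers.
\end{cor}

\begin{proof}
One has $\rho_{p,q}(Y)=\dim_\CC\HH^{-p}(Y,P_q(Y))$, see
\cite[\S2.1]{RWZ}. Now apply Corollary \ref{cor-Pq}.
\end{proof}

The Lyubeznik numbers at the vertex of the cone over a projective
variety can change with the projective embedding \cite{RSW}. The next
statement identifies topological data that determine them.

\begin{cor}
Let $\tilde Y$ and $\tilde Y'$ be embedded projective varieties. If a
homeomorphism between them matches the classes $c_1(\calO(1))$ in
integral cohomology, then their affine cones have the same Lyubeznik
numbers at the vertex.
\end{cor}

\begin{proof}
Topological complex line bundles are classified by their first Chern
class. So the unit circle bundles of the two tautological bundles are
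homeomorphic. These are the links of the vertices, and the affine
cones are the open topological cones over them. Thus Theorem
\ref{thm-lambda}(1) applies.
\end{proof}

The hypothesis of Theorem \ref{thm-lambda}(1) cannot be relaxed to a
homotopy equivalence of links.

\begin{exa}\label{exa-links}
In $\CC^5$ consider the cones of pure dimension three
\begin{align*}
Y&=\Var(x_1,x_2)\cup\Var(x_3,x_4),\\
Y'&=\Var(x_1,x_2)\cup\Var(x_5,x_1x_4-x_2x_3).
\end{align*}
All components are normal. Those of $Y$ meet in a line, and those of
$Y'$ in a plane. By \cite{Zhang}, $\lambda_{3,3}$ counts the connected
components of the graph whose vertices are the formal branches, two of
them being joined if they meet in codimension one. Hence
\[
\lambda_{3,3}(Y,0)=2,\qquad\lambda_{3,3}(Y',0)=1.
\]

Each of the two links has the form $\Sph^5\cup_CL$, where $L$ is the
link of the second component and $C$ is the link of the intersection.
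Since $C\to\Sph^5$ is null-homotopic, this space is homotopy
equivalent to $\Sph^5\vee(L/C)$. For $Y$ we have
$L/C=\Sph^5/\Sph^1\simeq\Sph^5\vee\Sph^2$.

For $Y'$, the space $L$ consists of the $2\times2$ matrices of rank
one and norm one. Taking column spaces presents it as the sphere bundle
of $\calO(-1)^{\oplus2}$ over $\PP^1$, with $C$ as one fiber. The
underlying real vector bundle is trivial, as it has rank four and
$w_2=0$. So
\[
L/C=(\Sph^2\times\Sph^3)/(\mathit{pt}\times\Sph^3)
\simeq\Sph^5\vee\Sph^2.
\]
Both links therefore have the homotopy type of
$\Sph^5\vee\Sph^5\vee\Sph^2$.\schluss
\end{exa}

\section{Submodules of local cohomology}

\subsection{Perverse sheaves for two complex structures}

In this subsection, $Z_1$ and $Z_2$ are complex spaces with the same
underlying topological space $T$. A closed subset of $T$ is
\emph{bi-analytic} if it is analytic in both. Its two complex
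dimensions then agree, each being half of its topological dimension.
Set
\[
\calC:=D^b_\cs(Z_1)\cap D^b_\cs(Z_2)\subseteq D^b(T).
\]
This triangulated category contains $\CC_T$ and $\omega_T$ and is
stable under the operations listed in Remark
\ref{rmk-facts}(\ref{it-cs}). Its objects have bi-analytic support.

Apply Theorem \ref{thm-trunc} with $k=0$ to the identity of an object
of $\calC$. It shows that the perverse truncations for $Z_1$ and $Z_2$
agree on $\calC$, and consequently preserve $\calC$. Hence
\[
\calA:=\calC\cap\Perv(Z_1)=\calC\cap\Perv(Z_2)
\]
is a full subcategory of each $\Perv(Z_s)$ that is closed under
kernels, cokernels and extensions. Our aim is to show that it is also
closed under arbitrary subobjects.

\begin{lem}\label{lem-lc}
Let $\calF\in\calC$ be a sheaf, and let $N(\calF)$ be the set of
points that have no neighborhood on which $\calF$ is constant. Then$N(\calF)$ is bi-analytic and nowhere dense.
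\end{lem}

\begin{proof}
A constructible sheaf is locally constant on a dense open set, so
$N(\calF)$ is nowhere dense. We claim that it is the support of the
cokernel of the natural map
\[
\calF\otimes\sHom(\calF,\CC_T)\to\sHom(\calF,\calF).
\]
This suffices, because that cokernel belongs to $\calC$.

The map is bijective where $\calF$ is locally constant. Conversely,
suppose it is surjective at $t$. Lifting the germ of the identity, we
factor $\mathrm{id}_\calF$ as $\calF\to\CC^r\to\calF$ on a connected
neighborhood of $t$. There $\calF$ is the image of an idempotent
endomorphism of the constant sheaf $\CC^r$. Such an endomorphism is a
constant matrix, so $\calF$ is constant near $t$.
\end{proof}

\begin{lem}\label{lem-simple-open}
Let $U$ be a connected complex space of pure dimension $d$ with
$\omega_U\simeq\calE[2d]$ for a local system $\calE$. If $\calL$ is an
irreducible local system of finite rank on $U$, then $Q=\calL[d]$ is a
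simple object of $\Perv(U)$.
\end{lem}

\begin{proof}
Both $Q$ and $\DD Q=(\calL^\vee\otimes\calE)[d]$ are local systems
placed in degree $-d$, so they are perverse. A perverse sheaf
supported in dimension less than $d$ has cohomology only in degrees
greater than $-d$, and so it admits no nonzero map from $Q$ or from
$\DD Q$. Thus $Q$ has no nonzero quotient or subobject supported in
the singular locus. It remains to see that $Q$ is simple on the smooth
locus $U^\circ$. For this we need that $U^\circ$ is connected and that
$\calL|_{U^\circ}$ is irreducible.

The stalk of $\calH^{-2d}\omega_U$ at a point has a basis indexed by
the local irreducible components there. As $\calE$ has rank one on the
dense set $U^\circ$, the space $U$ is locally irreducible. Every
connected covering space of $U$ is then connected and locally
irreducible, so its smooth locus is connected. Hence $U^\circ$ is
connected and $\pi_1(U^\circ)\to\pi_1(U)$ is surjective, which proves
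what we need.
\end{proof}

\begin{prop}\label{prop-simple}
A simple object of $\calA$ is simple in $\Perv(Z_1)$ and in
$\Perv(Z_2)$.
\end{prop}

\begin{proof}
Let $P$ be simple in $\calA$. Replacing $T$ by the bi-analytic set
$\Supp P$, we may assume that $P$ has support $T$. Let $d=\dim T$ and
set
\[
W:=N(\calH^{-d}P)\cup N(\calH^{-2d}\omega_T)\cup
\bigcup_{i\neq-d}\Supp\calH^iP\cup
\bigcup_{i\neq-2d}\Supp\calH^i\omega_T.
\]
By Lemma \ref{lem-lc} and Remark \ref{rmk-facts}(\ref{it-perv}), $W$ is
bi-analytic of dimension less than $d$. The last union contains all
components of dimension less than $d$, so $T\minus W$ is nonempty and
of pure dimension $d$.

Let $j\colon U\hookrightarrow T$ be a connected component of
$T\minus W$. For either structure, $T\minus U$ is the union of $W$ and
of the irreducible components of $T$ that miss $U$. Hence $T\minus U$
is bi-analytic. By the choice of $W$, the complexes $P[-d]|_U$ and
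$\omega_U[-2d]$ are nonzero local systems. Choose an irreducible local
subsystem $\calL$ of the first, and put $Q=\calL[d]$. By Lemma
\ref{lem-simple-open}, $Q$ is a simple perverse sheaf on $U$ for both
structures.

Since $Q$ and $\DD Q$ are shifted local systems, the complexes $j_!Q$
and $j_*Q\simeq\DD j_!\DD Q$ lie in $\calC$. They belong to
$\pD^{\le0}$ and $\pD^{\geq0}$ respectively. By adjunction, the
inclusion $Q\hookrightarrow P|_U$ gives a nonzero morphism
\[
\pH^0j_!Q\to P
\]
in $\calA$. As $P$ is simple in $\calA$, its cokernel is zero, and
restriction to $U$ shows that $P|_U=Q$. The other adjunction now gives
a nonzero morphism
\[
P\to\pH^0j_*Q
\]
in $\calA$, whose kernel is zero for the same reason.

Kernels and cokernels in $\calA$ are those of $\Perv(Z_s)$. So for
both structures $P$ is the image of the canonical map
$\pH^0j_!Q\to\pH^0j_*Q$. In other words, $P=j_{!*}Q$ is the
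intermediate extension of a simple object, and is therefore simple.
\end{proof}

\begin{thm}\label{thm-sub}
If $P\in\calA$, then each subobject of $P$ in $\Perv(Z_1)$ belongs to
$\calA$. Thus $P$ has the same lattice of subobjects in $\Perv(Z_1)$
as in $\Perv(Z_2)$, with the same subquotients.
\end{thm}

\begin{proof}
Membership in $\calA$ is a local condition. We may therefore shrink
$T$ and assume that $P$ has finite length in $\Perv(Z_1)$. Then $P$
has a composition series in $\calA$, and by Proposition
\ref{prop-simple} this is also a composition series in $\Perv(Z_1)$.
By the Jordan--H\"older theorem, all composition factors of a
subobject of $P$ lie in $\calA$. As $\calA$ is closed under
extensions, it contains the subobject. The second assertion follows by
symmetry.
\end{proof}

\subsection{Lengths and associated subvarieties}

\begin{proof}[Proof of Theorem \ref{thm-modules}]
An algebraically constructible perverse sheaf has a finite composition
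series. Its factors are intermediate extensions of irreducible local
systems on smooth irreducible locally closed subvarieties
\cite[Thm.~4.3.1]{BBD}, and these remain simple in the analytic
category. It follows that every analytically constructible perverse
subobject of $P_q(Y)$ is an iterated extension of such factors, hence
algebraically constructible. By Remark \ref{rmk-facts}(\ref{it-RH}),
the coherent submodules of $\calM$ thus correspond to all subobjects
of $P_q(Y)$ in $\Perv(Y)$. The same holds for $\calM'$.

Use $h$ to regard $Y$ and $Y'$ as two complex structures on one
space. By Corollary \ref{cor-Pq}, $P_q(Y)\simeq P_q(Y')$ is an object
of $\calA$. Theorem \ref{thm-sub} now provides the isomorphism of
lattices, together with the equality of supports. The equality of
lengths follows.

An irreducible closed subvariety $Z\subseteq X$ is associated to the
$\calO_X$-module $\calM$ if and only if it is the support of a coherent
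$\calD_X$-submodule. Indeed, if $Z$ is associated, then the sections
of $\calM$ supported in $Z$ form such a submodule. Conversely, the
minimal primes in the support of any submodule are associated to
$\calM$. Furthermore, simple holonomic modules have irreducible
support. So the support of a nonzero submodule $\calN$ is irreducible
precisely when it equals the support of one of the composition factors
of $\calN$. This condition holds for $\calN$ if and only if it holds
for $\calN'$. Hence $h$ and $h^{-1}$ take associated subvarieties to
associated subvarieties.
\end{proof}

\begin{rmk}
The characteristic cycle of $\calM$ is not among the topological
invariants. If $Y$ is a plane curve with one unibranch singular point,
then the cotangent fiber at that point occurs in the characteristic
cycle of $\calH^1_Y(\calO_X)$ with coefficient one less than the
multiplicity of the point. Yet $Y$ is homeomorphic to its
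normalization.\schluss
\end{rmk}

The modules $\calH^j_Y(\calO_X)$ underlie mixed Hodge modules, which
leads to the refined invariants of \cite{GS-Hodge}. Each step of the
weight filtration is a $\calD_X$-submodule, so Theorem
\ref{thm-modules} transports this filtration along any homeomorphism.

\begin{prb}
For which homeomorphisms $h$ does the isomorphism of Theorem
\ref{thm-modules} take the weight filtration of $\calM$ to that of
$\calM'$, up to the shift caused by the embeddings?\schluss
\end{prb}

\end{document}
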